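\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}

\begin{document}

\title{A short disproof of the uniform Littlewood conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schleischitz proved that the uniform Littlewood conjecture fails on a residual set, and Moshchevitin found a simpler argument with the larger constant $(3-\sqrt5)/2$. We simplify the proof further, keeping both residuality and Moshchevitin's constant. The required rational points are given by a closed formula, and a single identity for the form $x^2-xy-y^2$ shows that they work. No sieve, discrepancy estimate or continued fraction is used.
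\end{abstract}

\maketitle

{\footnotesize
{\em Keywords}: Littlewood conjecture, uniform approximation, binary quadratic forms

Math Subject Classification 2020: 11J13\par}

\section{On counterexamples to the uniform Littlewood conjecture}\label{intro}

Write $\Vert x\Vert$ for the distance from $x\in\mathbb{R}$ to $\mathbb{Z}$. Littlewood's conjecture predicts that $\liminf_{q\to\infty}q\Vert q\xi\Vert\cdot\Vert q\zeta\Vert=0$ for all real $\xi,\zeta$. Its uniform analogue concerns the quantities
\[
D_Q(\xi,\zeta)=Q\min_{q\in\mathbb{Z},\,0<q\le Q}\Vert q\xi\Vert\cdot\Vert q\zeta\Vert,
\qquad
L(\xi,\zeta)=\limsup_{Q\to\infty}D_Q(\xi,\zeta).
\]
We let $Q$ run through the positive integers; real $Q$ would give the same $L$. Bandi, Fregoli and Kleinbock~\cite{bfk} proved that $L$ vanishes almost everywhere, and asked about the following statement.

\begin{conjecture}[ULC]
The function $L$ vanishes on all of $\mathbb{R}^2$.
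\end{conjecture}

Schleischitz~\cite[Theorem~1.1]{sch} refuted it. We give a new proof of his theorem in the following form, where
\[
\kappa=\frac{3-\sqrt5}{2}=0.381966\ldots
\]
is the constant obtained later by Moshchevitin~\cite{mos}. A set is called residual if it contains a dense $G_\delta$ set.

\begin{theorem}\label{main}
The set $G=\{(\xi,\zeta)\in\mathbb{R}^2: L(\xi,\zeta)\ge\kappa\}$ is a dense $G_\delta$ set. In particular ULC fails, and $\sup L\ge\kappa>0.005326>1/188$. The set
\[
\Theta=\{(\xi,\zeta)\in\mathbb{R}^2: L(\xi,\zeta)>1/188\}\supseteq G
\]
is residual, has packing dimension $2$, and satisfies $\Theta+\Theta=\mathbb{R}^2$.
\end{theorem}

\begin{remark}\label{wording}
In~\cite{sch} the set $\Theta$ is called dense $G_\delta$, a term used there interchangeably with residual. The set shown there to be $G_\delta$ is $\bigcap_n\bigcup_{Q\ge n}\{D_Q>1/188\}$. It contains $G$, so Theorem~\ref{main} gives its density too. For $\Theta$ itself residuality is the correct reading, as we check in \S~\ref{borel} that $\Theta$ is not literally a $G_\delta$ set.
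\end{remark}

The proof in~\cite{sch} combines the work of Bourgain and Kontorovich~\cite{bko} on Zaremba's conjecture with exponential sum estimates. The simplest earlier proof we know, and the closest to ours, is that of~\cite{mos}. It uses the points
\begin{equation}\label{eq:fib}
\left(\frac{h}{F_n},\frac{hF_{n-1}}{F_n}\right),\qquad \gcd(h,F_n)=1,
\end{equation}
where $F_n$ is the $n$-th Fibonacci number. Continued fractions give a lower bound for $D_{F_n-1}$ at these points. The harder step is to find such a point in a prescribed box modulo $1$, because $h$ must be coprime to $F_n$. This is done in~\cite[Lemma~1]{mos} by uniform distribution, the rule $\gcd(F_k,F_n)=F_{\gcd(k,n)}$, and two applications of a sieve bound for coprime integers in short progressions. Subsequent work addresses the metrical size of the set $\{L>0\}$: Shulga~\cite{shu} showed that its Hausdorff dimension is at least $3/2$, and Neckrasov, Wu and Yang~\cite{nwy} that it is winning.

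The idea of using Fibonacci denominators is Moshchevitin's, and up to a sign our points are among those in \eqref{eq:fib} modulo $1$. Our contribution is to remove the search for $h$. Put $\theta=(\sqrt5-1)/2$. For each rational $t>0$ we write down points that converge to $(t,t\theta)$ and whose numerators are visibly coprime to the denominator. This suffices, since a line of irrational slope is dense modulo $\mathbb{Z}^2$. We also replace the continued fraction estimates by one polynomial identity. The proof that $G$ is dense $G_\delta$ quotes only Baire's theorem and the density modulo $1$ of the positive multiples of an irrational number.

The last two claims of Theorem~\ref{main} follow from the first by a standard fact, also used in~\cite{sch}. The sumset argument is due to Erd\H{o}s~\cite{erd}.

\begin{proposition}\label{baire}
A residual set $E\subseteq\mathbb{R}^2$ satisfies $E+E=\mathbb{R}^2$ and has packing dimension $2$.
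\end{proposition}

\begin{proof}
For any $z\in\mathbb{R}^2$ the residual sets $E$ and $z-E$ meet by Baire's theorem, so $z\in E+E$. The packing dimension of $E$ is the infimum of $\sup_i\overline{\dim}_B E_i$ over all countable covers of $E$ by bounded sets $E_i$, where $\overline{\dim}_B$ is the upper box dimension~\cite[Chapter~3]{fal}. In any such cover, again by Baire's theorem, some closure $\overline{E_i}$ contains a disc. Then $\overline{\dim}_B E_i=\overline{\dim}_B\overline{E_i}=2$.
\end{proof}

\section{Proof of Theorem~\ref{main}: Explicit rational points}

All the arithmetic is contained in the next lemma.

\begin{lemma}\label{key}
Let $t=a/b$ with positive integers $a,b$.
\begin{itemize}
\item[(i)] There are positive integers $N,u$, with $N$ arbitrarily large, such that
\begin{gather}
N^2-Nu-u^2=1,\tag{C1}\label{C1}\\
N\equiv1,\quad u\equiv0\pmod{ab}.\tag{C2}\label{C2}
\end{gather}
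\item[(ii)] For any such $N,u$, the point
\begin{equation}\label{eq:point}
(\xi,\zeta)=\left(t\,\frac{N-1}{N},\ t\,\frac{u}{N}\right)
\end{equation}
satisfies $N\Vert q\xi\Vert\cdot\Vert q\zeta\Vert>\kappa$ for all integers $0<q<N$.
\end{itemize}
\end{lemma}

For example, $t=1/2$ and $(N,u)=(13,8)$ give the point $(6/13,4/13)$, for which the least value of $N\Vert q\xi\Vert\cdot\Vert q\zeta\Vert$ in this range is $5/13=0.3846\ldots$.

\section{Proof of Lemma~\ref{key}}

Let $f(x,y)=x^2-xy-y^2$, so that
\begin{equation}\label{eq:square}
4f(x,y)=5x^2-(x+2y)^2.
\end{equation}

Proof of (i): The map $(x,y)\mapsto(2x+y,x+y)$ preserves $f$. It has determinant $1$, so it permutes the finite set $(\mathbb{Z}/ab\mathbb{Z})^2$. Hence the orbit $(1,0),(2,1),(5,3),(13,8),\ldots$ consists of solutions of \eqref{C1}, and it returns to $(1,0)$ modulo $ab$ infinitely often.

\smallskip
Proof of (ii): By \eqref{C2}, the numbers
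\[
N\xi=a\cdot\frac{N-1}{b},\qquad N\zeta=a\cdot\frac{u}{b}
\]
are integers dividing $(N-1)^2$ and $u^2$ respectively. As $\gcd(u,N)=1$ by \eqref{C1}, both are coprime to $N$. Given $0<q<N$, subtract from $q\xi$ and $q\zeta$ their nearest integers, and call the results $X$ and $Y$. Then $NX$ and $NY$ are non-zero integers. So the quantity $w=N|XY|$ that we want to bound satisfies $w\ge\max\{|X|,|Y|\}>0$.

Since $u\xi+\zeta=tu$ is an integer, so is $uX+Y$. By \eqref{C1},
\begin{equation}\label{eq:identity}
f(NX,\,uX+Y)=X^2-Y^2-(N+2u)XY.
\end{equation}
The left side is an integer. It is non-zero by \eqref{eq:square}, because $NX\ne0$ and $\sqrt5$ is irrational. Moreover \eqref{eq:square} and \eqref{C1} give $N+2u=\sqrt{5N^2-4}<\sqrt5N$. Therefore
\[
1\le|X^2-Y^2|+(N+2u)|XY|<w^2+\sqrt5\,w.
\]
As $\kappa^2+\sqrt5\,\kappa=1$, it follows that $w>\kappa$. \qed

\begin{remark}
The pairs in the proof of (i) are $(F_{2k+1},F_{2k})$, and (i) is the classical periodicity of the Fibonacci numbers modulo an integer. Product bounds like (ii) for Fibonacci lattices are familiar from numerical integration, see Zaremba~\cite{zar}. Our use of \eqref{eq:identity} is modelled on Liouville's argument for quadratic irrationals.
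\end{remark}

\section{Deduction of Theorem~\ref{main} from Lemma~\ref{key}}\label{deduce}

We have $G=\bigcap_{n\ge1}U_n$, where
\[
U_n=\bigcup_{Q\ge n}\{z\in\mathbb{R}^2: D_Q(z)>\kappa-1/n\}.
\]
Each $D_Q$ is continuous and $\mathbb{Z}^2$-periodic, so $U_n$ is open and $\mathbb{Z}^2$-periodic. By Baire's theorem and Proposition~\ref{baire}, it remains to show that $U_n$ is dense.

Fix a rational $t>0$. The points \eqref{eq:point} satisfy $D_{N-1}(\xi,\zeta)>\kappa(1-1/N)$, so they lie in $U_n$ once $N>n$. As $N\to\infty$ they converge to $(t,t\theta)$, since $N+2u=\sqrt{5N^2-4}$ gives $u/N\to\theta$. Thus $(t,t\theta)\in\overline{U_n}$. Applying this to $t+k$ and using periodicity, we get
\[
(t,\ t\theta+k\theta-l)\in\overline{U_n}\qquad(k\in\mathbb{N},\ l\in\mathbb{Z}).
\]
The numbers $k\theta-l$ are dense in $\mathbb{R}$ because $\theta$ is irrational. So $\overline{U_n}$ contains the line $\{t\}\times\mathbb{R}$ for every rational $t>0$. Being closed and periodic, it equals $\mathbb{R}^2$. This proves Theorem~\ref{main}. \qed

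\section{An observation on the set $\Theta$}\label{borel}

This section plays no part in the proof above. It justifies the last sentence of Remark~\ref{wording}. The argument moves along rational lines, as in Khintchine's construction of singular vectors, and is in the spirit of the topological method of Agin and Weiss~\cite{aw}. The use of that method to study the values of $L$ was suggested in~\cite{sch}.

\begin{proposition}\label{notG}
The function $L$ takes every value in $[0,\kappa]$, and $\Theta$ is not a countable intersection of open sets.
\end{proposition}

\begin{proof}
Let $R$ be the set of points with at least one rational coordinate. Note that $D_Q(z)=0$ if a coordinate of $z$ is a fraction with denominator at most $Q$. Start with $B_0=\mathbb{R}^2$, $n_0=0$ and $z_1=(0,0)$. Given $z_k\in R$ in the interior of $B_{k-1}$, choose in this order
\begin{itemize}
\item an integer $n_k>n_{k-1}$ with $D_Q(z_k)=0$ for all $Q\ge n_k$;
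\item a closed axis-parallel square $B_k\subseteq B_{k-1}$ with centre $z_k$ and diameter less than $1/k$, on which $|D_Q-D_Q(z_k)|<1/k$ for all $Q<n_k$;
\item any number $\lambda_k\in(0,\kappa)$.
\end{itemize}
Put $M_k=\sup_{Q\ge n_k}D_Q$, so that $M_k(z_k)=0$. Since all $U_n$ are open and dense, the interior of $B_k$ contains some $z^*\in\mathbb{Q}^2$ with $M_k(z^*)>\lambda_k$. Join $z_k$ to $z^*$ by two axis-parallel segments, each keeping a rational coordinate fixed. On this path all but finitely many $D_Q$ vanish identically, so $M_k$ is continuous along it. Hence the path contains a point $z_{k+1}\in R$, interior to $B_k$, with $M_k(z_{k+1})=\lambda_k$.

Let $z$ be the common point of all $B_k$. As $z\in B_{k+1}$, the maximum of $D_Q(z)$ over $n_k\le Q<n_{k+1}$ is within $1/(k+1)$ of $\lambda_k$. Thus $L(z)=\limsup_k\lambda_k$, which gives the first claim.

Now suppose $\Theta=\bigcap_{j\ge1}V_j$ with open sets $V_j$. Since $z_k\notin\Theta$, there is a least index $j_k$ with $B_k\not\subseteq V_{j_k}$. We choose $\lambda_k=(1+1/j_k)/188$. The sequence $j_k$ is non-decreasing. If it tends to infinity, then $z$ lies in every $V_j$ although $L(z)=1/188$, a contradiction. Otherwise $j_k=j$ for all large $k$. Then $L(z)>1/188$, so $z\in V_j$ and hence $B_k\subseteq V_j$ for large $k$, again a contradiction.
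\end{proof}

\section{An open problem}

The range of $L$, called the multiplicative Dirichlet spectrum in~\cite{sch}, is noted there to lie in $[0,1/2]$. By Proposition~\ref{notG} it contains $[0,\kappa]$. We do not know whether it is larger.

\begin{problem}
Is $L(\xi,\zeta)\le(3-\sqrt5)/2$ for all real $\xi,\zeta$?
\end{problem}

\end{document}
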